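# A zeroth law for slow dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aging glasses are believed to have one effective temperature per timescale, common to all observables. This has been used as an ansatz, or inferred from a correspondence with the statics. We derive it from the dynamics.

We take any overdamped Langevin system with self-averaging correlations, in any dimension, and add an arbitrarily weak long-range random potential. We prove that the deviations from a single temperature, squared and summed over successive time windows, are bounded in terms of the entropy production. The bound does not involve the duration of the windows. In a relaxing system the deviations therefore vanish on every timescale on which the correlations decay in a regular way. Nothing is assumed about the form of the responses, the loss of memory or the equilibrium measure.

*Keywords:* aging, effective temperatures, entropy production.

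## 1 Slow dynamics and entropy production

### 1.1 One temperature per timescale

An old glass produces very little entropy, yet its responses and correlations are not related as in equilibrium. Their ratios define effective temperatures [2]. Cugliandolo and Kurchan [1] proposed that, when the entropy production is small,

$$R_{ab}(t,s)=\beta_{\rm eff}\,\partial_sC_{ab}(t,s),\tag{1}$$

with the same $\beta_{\rm eff}$ for all pairs of observables and all pairs of times belonging to one timescale. They showed that this is a consistent pattern of symmetry breaking, and left open whether a system is obliged to follow it.

The bound of Cugliandolo, Dean and Kurchan [3] is general, but it compares the response with the temperature of the bath. It is informative only at time differences too short for another temperature to appear. In mean-field models (1) solves the asymptotic equations [4], but it enters as an assumption. This remains so in the recent classification of the aging phases of mixed spherical models [5].

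In finite dimensions, Franz, Mézard, Parisi and Peliti [6] used weak random perturbations to connect $\beta_{\rm eff}$ with the Gibbs measure. Along these lines Kurchan [7] and Franz and Kurchan [8] argued that the scenario holds if and only if the statics follows the Parisi scheme. These arguments assume stochastic stability and the convergence of bulk quantities to equilibrium. Franz and Virasoro [9] start instead from a hypothesis of quasi-equilibrium.

Some restriction is needed, since uncoupled glasses keep their own temperatures [1] and trap models have observable-dependent ones [10]. We borrow from [6] the device of a weak random potential, and show that its presence forces (1). In spirit this is a nonequilibrium analogue of the derivations of the KMS condition from stability or passivity [11].

### 1.2 The systems

For each $N$ the configuration $x$ lies on a closed Riemannian manifold. This covers lattice rotors, Heisenberg and spherical spins, and particles in a periodic box. The dynamics is

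$$dx=b_J\,dt+\sqrt{2T}\,dB,\qquad b_J=F(x,t)-\nabla V(x),\qquad \beta=1/T<\infty .\tag{2}$$

The smooth force $F$ is arbitrary and defines the system of interest. Any quenched disorder in $F$ is held fixed.

We follow $n$ families of smooth observables $A^a_i(x)$, with $a\le n$ and $i\le N$, collected in a vector $A\in\mathbb R^{nN}$. They satisfy

$$|A|^2\le N,\qquad |\nabla(z\cdot A)|\le K|z|\quad\text{for all } z\in\mathbb R^{nN},$$

with $K$ independent of $N$. Bounded local observables with bounded derivatives qualify after normalisation.

The random potential contains two degrees $2\le p'<p$:

$$V(x)=-\sum_{q\in\{p',p\}}\gamma_q\,N^{-(q-1)/2}\,J_q\cdot A(x)^{\otimes q}.\tag{3}$$

The tensors $J_q$ have independent standard Gaussian entries. The strengths $\gamma_q>0$ may be as small as we like, and we write $\gamma=\min_q\gamma_q$. With $A=x$ on the sphere and $F=0$, this is the mixed spherical model itself.

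The initial density $\rho_0$ is smooth, positive and independent of $J$. The symbol $\mathbb E$ averages over $x_0$, the noise and $J$.

**Standing assumption.** The thermodynamic limit exists at fixed times. That is,

$$\frac1N\sum_iA_i^a(x_t)A_i^b(x_s)\longrightarrow C_{ab}(t,s)\quad\text{in probability,}$$

with $C$ deterministic, and the responses converge. Here $\int f(s)R_{ab}(t,s)\,ds$ is the limit of $N^{-1}\sum_i\partial_\lambda\mathbb E A_i^a(x_t)|_{\lambda=0}$, where the $i$-th term is computed with the extra force $\lambda f(s)\nabla A_i^b$. Limits of this kind are established for soft spherical models in [12].

We measure the entropy produced up to a time $t_*$ by

$$S(t_*)=\limsup_{N\to\infty}\frac1N\,\mathbb E\Big[\beta\int_0^{t_*}b_J\circ dx+\ln\rho_0(x_0)-\ln\rho_*(x_{t_*})\Big],\tag{4}$$

where $\rho_*$ is any smooth positive probability density independent of $J$.

Suppose $F=-\nabla U+F_{\rm drive}$, and choose $\rho_*\propto e^{-\beta U}$. Apart from the work of the drive, the bracket in (4) is $\ln(\rho_0/\rho_*)(x_0)+\beta V(x_0)-\beta V(x_{t_*})$. The standard bound on the norm of a Gaussian tensor gives $\mathbb E\max|V|=O(N)$. For an initial state of extensive excess free energy, which we assume, it follows that

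$$S(t_*)\le S_0+\beta\times(\text{work of the drive up to } t_*,\text{ divided by } N),\tag{5}$$

with $S_0$ independent of $t_*$. In pure relaxation $S$ is bounded for all times.

### 1.3 Scales

We specify a timescale by a *clock*: a smooth bijection $h:[t_0,\infty)\to[0,\infty)$ with $h'>0$. Examples are $\ln(t/t_0)$ and $(t-t_0)/\tau$. We write $u=h(s)$. Test functions of $u$ are regarded as functions of $s$ that vanish for $s<t_0$.

A clock is relevant only if the system fluctuates on its scale. To quantify this, fix an integer $m\ge1$ and a time $t_e\le t_0$, which serves to discard an initial transient. We say that the clock has *weight* $\kappa\in(0,1]$ on $[0,L]$ if

$$\kappa\Big(\sum_kz_k\,g(h(s_k))\Big)^2\le\|g\|_{H^m}^2\sum_{k,l}z_kz_l\,\operatorname{tr}C(s_k,s_l)\tag{6}$$

for all $g\in C_c^\infty(0,L)$, all finite sets of times $s_k\ge t_e$ and all real $z_k$. Here $H^m$ is the Sobolev space in the variable $u$.

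Condition (6) is a lower bound on the noise spectrum. Suppose $\operatorname{tr}C$ is the sum of a term $c(h(t)-h(s))$ and any other positive semidefinite kernel. If the Fourier transform of $c$ is at least $\kappa_0(1+\omega^2)^{-m}$, the Cauchy–Schwarz inequality gives (6) with $\kappa\propto\kappa_0$. A stationary part plus an aging part proportional to $(s/t)^\nu$ is an example, with $m=1$.

The weight can also be read from the shape of a single autocorrelation.

**Proposition 1.** *Let $C_{aa}(t,s)$ be continuous for $t\ge s\ge t_e$ and twice continuously differentiable for $t>s\ge t_e$, with*

$$C_{aa}\ge0,\qquad\partial_sC_{aa}\ge0,\qquad\partial_tC_{aa}\le0,\qquad\partial_s\partial_tC_{aa}\le0.\tag{7}$$

*Suppose that, in clock variables, $-\partial_{u_1}\partial_{u_2}C_{aa}\ge\kappa_0$ on a strip $0\le u_1\le L$, $\;0<\ell_1\le u_2-u_1\le\ell_2$. Then (6) holds with $m=1$ and $\kappa=\min(1,c\kappa_0)$, where $c>0$ depends only on $\ell_1,\ell_2$.*

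For a stationary correlation, (7) says that it is positive, decreasing and convex.

### 1.4 The zeroth law

Divide the clock into windows $I_j=(j-1,j)$. Fix a margin $0<\varepsilon<1/10$ and put $r=2m+2$. For an interval $\Lambda$, let $\Lambda^\varepsilon$ be its closed $\varepsilon$-neighbourhood.

A *measurement in window $j$* is a quadruple $\mu=(a,b,t,f)$. The field profile $f(u)$ is smooth and supported in an interval $\Lambda\subset[j-1+4\varepsilon,\,j-4\varepsilon]$. The observation time $t\le t_*$ is any time later than $\Lambda^\varepsilon$. Define

$$R[\mu]=\int f\,R_{ab}(t,s)\,ds,\qquad W[\mu]=\int f\,\partial_sC_{ab}(t,s)\,ds,$$

$$|\mu|=\|f\|_{C^r}\big(1+\|C_{ab}(t,\cdot)\|_{C^r(\Lambda^\varepsilon)}\big).$$

The norms are taken in the variable $u$, and we consider only measurements of finite size $|\mu|$. The ratio $R[\mu]/W[\mu]$ is the inverse temperature that $\mu$ reports.

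**Theorem 2.** *Let the clock have weight $\kappa$ on $[0,L]$, with $L$ an integer, and let $t_*\ge h^{-1}(L)$. There are real numbers $\beta_j$ and $\delta_j\ge0$ such that every measurement in window $j$ satisfies*

$$\big|R[\mu]-\beta_jW[\mu]\big|\le\delta_j\,|\mu|,\tag{8}$$

*and*

$$\sum_{j=1}^L\delta_j^2\le c\,\kappa^{-p}\Big[\beta^2+\big(\gamma^{-2}+\beta K^2t_e\big)S(t_*)\Big].\tag{9}$$

*The constant $c$ depends only on $p,m,\varepsilon$. If $S$ is bounded and $\kappa$ does not depend on $L$, one may take $L=t_*=\infty$, with $S$ replaced by its supremum.*

The number $\beta_j$ is the same for all observables, field profiles and observation times. The right side of (9) does not contain the duration of the windows. It therefore remains useful on arbitrarily slow scales, where the bound of [3] gives no information.

### 1.5 Aging systems

In pure relaxation the right side of (9) is bounded. For a clock of fixed weight the errors are then square summable, and so tend to zero. In the usual language of scaling this reads as follows.

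**Corollary 3.** *Consider a system without drive. Suppose that, as $s\to\infty$,*

$$C_{ab}(t,s)-c_{ab}\big(h(t)-h(s)\big)\to0$$

*together with the derivatives up to order four in the clock variables, uniformly for $h(t)-h(s)$ in compact subsets of $(0,\infty)$. Suppose that one autocorrelation satisfies the sign and regularity conditions of Proposition 1 at late times, and that its scaling function is not constant. Put*

$$\beta^f_{ab}(t)=\frac{\int f(h(t)-h(s))\,R_{ab}(t,s)\,ds}{\int f(h(t)-h(s))\,\partial_sC_{ab}(t,s)\,ds}$$

*for those $a,b$ and $f\in C_c^\infty(0,\infty)$ with $\int f\,c_{ab}'\ne0$. Then any two of these ratios agree asymptotically:*

$$\beta^f_{ab}(t)-\beta^{\tilde f}_{a'b'}(t)\longrightarrow0\qquad(t\to\infty).\tag{10}$$

Changing the observables in (10) gives the time-domain form of Eq. (3) of [1]. Changing the profile gives that of its Eq. (4). The hypotheses concern the correlations alone, and they allow a permanent memory of the initial state.

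Theorem 2 also reaches continuous hierarchies of scales, in which each scale carries a vanishing part of the decay. Suppose that $\kappa$ and $|W[\mu]|/|\mu|$ are only of order $1/\ln L$. These are the orders of magnitude for a correlation that depends on $\ln(t-s)/\ln t$, with a clock $h\sim t^\nu$, $0<\nu<1$. The mean of $\delta_j^2$ is then $O((\ln L)^p/L)$. The error in (8) is negligible compared with $W[\mu]$ in all but a vanishing fraction of the windows.

### 1.6 Coupled and driven systems

The observables may belong to different subsystems that interact only through $V$. Theorem 2 then says that the subsystems cannot keep different temperatures on a common timescale, however weak the coupling. This leaves the two possibilities described in [1]: the temperatures become equal, or the timescales separate. A recent study of coupled glasses is [13].

For a system driven with mean power $w$ per degree of freedom, take $h=(t-t_0)/\tau$ and $t_*=t_0+L\tau$. If the weight is independent of $L$, then (5) and (9) give

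$$\limsup_{L\to\infty}\frac1L\sum_{j\le L}\delta_j^2\le c\,\kappa^{-p}\big(\gamma^{-2}+\beta K^2t_e\big)\,\beta w\tau .$$

The small parameter is the work received during one unit of the timescale being probed.

## 2 Analytical results. Time reversal with shifted couplings

A force that depends on the future cannot act on the real process, but it can act on the time-reversed one. Suppose that along the trajectory such a force equals the gradient of a polynomial in the observables. It can then be cancelled by changing the couplings $J$, at a cost that does not depend on how long it acts. The second law consequently bounds the response associated with it. We first make this precise, and then show that a single linear condition is enough to make a force of this type.

### 2.1 An inequality for responses

Let $\mathcal H$ be the real Hilbert space generated by vectors $e_t^{ab}$, $0\le t\le t_*$, with

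$$\langle e_t^{ab},e_s^{a'b'}\rangle=\delta_{bb'}\,C_{aa'}(t,s).$$

The trajectory is represented by $X_s=\sum_be_s^{bb}$. It satisfies

$$\langle e_t^{ab},X_s\rangle=C_{ab}(t,s),\qquad\langle X_t,X_s\rangle=\operatorname{tr}C(t,s),\qquad\|X_s\|\le1 .$$

A *probe* is a finite sum $Y(s)=\sum_lf_l(s)\,e_{t_l}^{a_lb_l}$ with $f_l\in C_c^\infty(0,t_l)$. Each measurement is a probe with one term. We extend $R$ and $W$ to probes by linearity, so that $W[Y]=-\int\langle\dot Y(s),X_s\rangle\,ds$.

A *polynomial* is a function $\Theta(X)=\sum_{q\in\{p',p\}}\langle\Theta_q,X^{\otimes q}\rangle$ with $\Theta_q\in\mathcal H^{\otimes q}$.

**Theorem 4.** *If $S(t_*)$ is finite, every probe and every polynomial satisfy*

$$\begin{aligned}&\Big(R[Y]-\beta W[Y]+\beta\Theta(X_{t_*})-\beta\Theta(X_0)\Big)^2\\&\qquad\le S(t_*)\Big(2\sum_q\frac{\|\Theta_q\|^2}{\gamma_q^2}+\beta K^2\int_0^{t_*}\|Y(s)-\nabla\Theta(X_s)\|^2\,ds\Big).\end{aligned}\tag{11}$$

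With $\Theta=0$ this is an integrated bound of the type found in [3], and the time integral grows with the duration of the probe. A good choice of $\Theta$ removes that integral.

The proof uses the comparison of forward and reversed path weights familiar from fluctuation theorems [14]. Bounding responses by a relative entropy is the method of [15]. The additional step here is a shift of the couplings that depends on the path.

### 2.2 Proof of the inequality

Both sides of (11) are continuous in the $\Theta_q$. We may therefore assume that each $\Theta_q$ is a finite combination of tensor products of vectors $e_t^{ab}$.

At finite $N$, let $\hat e_t^{ab}\in\mathbb R^{nN}$ have $b$-th block $A^a(x_t)/\sqrt N$ and all other blocks zero. Replacing each $e$ by $\hat e$ defines $\hat Y$, $\hat\Theta$ and $\hat X_s=A(x_s)/\sqrt N$. Inner products of hatted vectors are bounded, and they converge in probability to those in $\mathcal H$.

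*(i) Path weights.* Our reference measure is the diffusion with generator $T\Delta$ started from the normalised volume. It is invariant under time reversal. For a drift $b$ put

$$\mathcal A_\pm[b]=\pm\frac\beta2\int b\circ dx-\int\Big(\frac12\operatorname{div}b+\frac\beta4|b|^2\Big)ds .$$

By Girsanov's theorem, $\rho_0(x_0)e^{\mathcal A_+[b]}$ is the density of the diffusion with drift $b$ run upwards from time $0$. Likewise $\rho_*(x_{t_*})e^{\mathcal A_-[b]}$ is the density of the diffusion with drift $b$ run downwards from $t_*$. The latter remains a probability density if the drift at time $s$ depends on finitely many *later* points of the path, since these have already been generated.

The joint density of the couplings and the real path is

$$P(J,x)=\pi(J)\,\rho_0(x_0)\,e^{\mathcal A_+[b_J]},$$

where $\pi$ is the standard Gaussian density. For a function $\Phi(x,s)$ define

$$\mathcal I(\Phi)=\Phi(x_{t_*},t_*)-\Phi(x_0,0)-\int\partial_s\Phi\,ds,\qquad\mathcal G(\Phi)=\int\big(b_J\cdot\nabla\Phi+T\Delta\Phi\big)\,ds .$$

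The Stratonovich chain rule gives

$$\mathcal A_\pm[b_J+\nabla\Phi]-\mathcal A_\pm[b_J]=\frac\beta2\big(\pm\mathcal I(\Phi)-\mathcal G(\Phi)\big)-\frac\beta4\int|\nabla\Phi|^2ds.\tag{12}$$

The right side contains no stochastic integral. It therefore makes sense when $\Phi$ has path-dependent coefficients, which are held fixed in all derivatives.

*(ii) Two identities.* Set

$$\Phi_1(x,s)=\sqrt N\,\hat Y(s)\cdot A(x),\qquad\Phi_2(x)=N\,\hat\Theta\big(A(x)/\sqrt N\big),\qquad\theta_q=\frac{\sqrt N}{\gamma_q}\hat\Theta_q .$$

By (3), $b_{J+\lambda\theta}=b_J+\lambda\nabla\Phi_2$.

Apply (12) to first order with $\Phi=\lambda f_lA_i^{b_l}$, multiply by $A_i^{a_l}(x_{t_l})$, average, and sum over $i$ and $l$. This gives the known formula [16] for the response at size $N$:

$$NR_N[Y]=\frac\beta2\,\mathbb E\big[\mathcal I(\Phi_1)-\mathcal G(\Phi_1)\big].\tag{13}$$

At fixed path, $\theta$ does not depend on $J$, and $P$ is a Gaussian function of $J$. Hence $\int\theta\cdot\partial_JP\,dJ=0$, which by (12) means

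$$\mathbb E[J\cdot\theta]=\frac\beta2\,\mathbb E\big[\mathcal I(\Phi_2)-\mathcal G(\Phi_2)\big].\tag{14}$$

*(iii) The comparison process.* Draw Gaussian couplings $J'$. Run the path downwards from $t_*$ with drift $b_{J'}+\nabla\Phi_1$. This is allowed because $f_l(s)$ vanishes for $s\ge t_l$. Finally set $J=J'+\theta$.

At fixed path the last step is a translation, so its Jacobian is one. With $\Phi=\Phi_1-\Phi_2$, the resulting probability density is

$$Q(J,x)=\pi(J-\theta)\,\rho_*(x_{t_*})\,e^{\mathcal A_-[b_J+\nabla\Phi]} .$$

Let $NS_N$ denote the expectation in (4). We have $\mathcal A_+[b_J]-\mathcal A_-[b_J]=\beta\int b_J\circ dx$. Positivity of the relative entropy and (12) then give

$$0\le\mathbb E\ln\frac PQ=NS_N+\mathbb E\Big[\frac{|\theta|^2}2-J\cdot\theta+\frac\beta2\big(\mathcal I(\Phi)+\mathcal G(\Phi)\big)+\frac\beta4\int|\nabla\Phi|^2ds\Big].$$

Subtracting (13) from (14),

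$$\mathbb E[J\cdot\theta]=NR_N[Y]-\frac\beta2\,\mathbb E\big[\mathcal I(\Phi)-\mathcal G(\Phi)\big].$$

On substitution the terms $\mathcal G(\Phi)$ cancel, and with them all explicit dependence on $F$. We are left with

$$NR_N[Y]-\beta\,\mathbb E\,\mathcal I(\Phi)\le NS_N+\frac12\,\mathbb E|\theta|^2+\frac\beta4\,\mathbb E\int|\nabla\Phi|^2ds.\tag{15}$$

*(iv) The limit.* On the path,

$$|\nabla\Phi|^2\le NK^2\,\big|\hat Y(s)-\nabla\hat\Theta(\hat X_s)\big|^2 .$$

After division by $N$, the right side is a polynomial in empirical correlations. The same holds for $|\theta|^2/N$, and for the boundary terms and the integrand of $\mathcal I(\Phi)/N$. Bounded convergence gives

$$\frac1N\mathbb E\,\mathcal I(\Phi)\to W[Y]-\Theta(X_{t_*})+\Theta(X_0),\qquad\frac1N\mathbb E|\theta|^2\to\sum_q\frac{\|\Theta_q\|^2}{\gamma_q^2},$$

and likewise for the integral.

Let $D$ and $E$ be the large brackets on the left and right of (11). Then (15) becomes $D\le S+E/4$. Replacing $(Y,\Theta)$ by $(\lambda Y,\lambda\Theta)$ gives $\lambda D\le S+\lambda^2E/4$ for all real $\lambda$. Hence $D^2\le SE$. ∎

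### 2.3 Probes that do no work

Assume (6). By the Riesz representation theorem there is a linear map $v:g\mapsto v_g$ from $H_0^m(0,L)$ to $\mathcal H$ such that

$$\|v_g\|\le\kappa^{-1/2}\|g\|_{H^m},\qquad\langle v_g,X_s\rangle=g(h(s))\quad(t_e\le s\le t_*).\tag{16}$$

From now on $c$ denotes constants that depend only on $p,m,\varepsilon$.

**Lemma 5.** *Let $Y$ be a finite sum of measurements in window $j$ whose sizes add up to at most one. Suppose $W[Y]=0$. Then there are tensors*

$$\Xi_q\in H_0^m(I_j)\otimes\mathcal H^{\otimes(q-1)},\qquad\|\Xi_q\|\le c\,\kappa^{-(p-1)/2},$$

*such that the polynomial with $\Theta_q=(v\otimes1)\,\Xi_q$ satisfies $\nabla\Theta(X_s)=Y(s)$ for $t_e\le s\le t_*$.*

The lemma is a relative of the uniqueness of the cocycle $\int f\,dg$ in the theory of loop algebras [17]. We give a direct construction.

*Proof. (i) Removing the observation time.* Take one measurement $f\,e_t^{ab}$ with interval $\Lambda$. Choose two smooth cutoffs with derivatives bounded by $c$:

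- $\psi=1$ on $\Lambda$, with support in $\Lambda^{\varepsilon/2}$;
- $\psi_1=1$ on $\Lambda^{\varepsilon/2}$, with support in the interior of $\Lambda^\varepsilon$.

Put $\phi=\psi_1C_{ab}(t,\cdot)$ and $\xi=e_t^{ab}-v_\phi$. Then $\langle\xi,X_s\rangle=(1-\psi_1)C_{ab}(t,s)$, which vanishes on the support of $\psi$.

Consider the tensor $v_f\otimes v_\psi^{\otimes(p-2)}\otimes\xi$. Its polynomial is

$$\langle v_f,X\rangle\,\langle v_\psi,X\rangle^{p-2}\,\langle\xi,X\rangle .$$

Differentiate at $X=X_s$. Since $p\ge3$, every term in which the last factor is not differentiated contains $\psi\langle\xi,X_s\rangle$ or $f\langle\xi,X_s\rangle$, and so vanishes. The gradient is therefore $f\xi$. The corresponding $\Xi_p=f\otimes v_\psi^{\otimes(p-2)}\otimes\xi$ has norm at most $c\kappa^{-(p-1)/2}|\mu|$.

Do this for each measurement in $Y$. It remains to represent $\sum_lf_l(u)\,v_{\phi_l}$. This is $v$ applied to $y(\cdot,u)$, where

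$$y(u',u)=\sum_l\phi_l(u')f_l(u).$$

The function $y$ is supported in $\Lambda_0\times\Lambda_0$, with $\Lambda_0=[j-1+3\varepsilon,\,j-3\varepsilon]$. It satisfies $\|y\|_{C^r}\le c$ and

$$\int\partial_1y(u,u)\,du=W[Y]=0.\tag{17}$$

*(ii) Reduction to kernels.* For $k\in H_0^m(I_j)^{\otimes q}$, consider the polynomial defined by $v^{\otimes q}k$. By (16), its gradient at $X_s$ is $v$ applied to the function

$$u'\mapsto\mathcal Dk(u',u)=k(u',u,\dots,u)+k(u,u',\dots,u)+\dots+k(u,\dots,u,u').$$

The corresponding $\Xi_q$ has norm at most $\kappa^{-(q-1)/2}\|k\|$. It is thus enough to write $y$ as a sum of terms $\mathcal Dk$, with kernels of degrees $p$ and $p'$ and of norm at most $c$.

*(iii) Matching on the diagonal.* Put

$$y_0(u)=y(u,u),\qquad G(u)=\int_{-\infty}^u\partial_1y(u'',u'')\,du'' .$$

By (17), $G$ is supported in $\Lambda_0$. This is the only use of the condition $W[Y]=0$. Define

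$$g_p=\frac{y_0-p'G}{p-p'},\qquad g_{p'}=\frac{pG-y_0}{p-p'} .$$

These functions have $C^r$ norm at most $c$, and they satisfy $pg_p+p'g_{p'}=y_0$ and $g_p+g_{p'}=G$.

Let $\chi$ be a smooth cutoff equal to one on $\Lambda_0^{\varepsilon/2}$ and supported in $\Lambda_0^\varepsilon$. For $k_q=g_q\otimes\chi^{\otimes(q-1)}$ we find

$$\mathcal Dk_q(u',u)=g_q(u')\,\chi(u)^{q-1}+(q-1)\,g_q(u)\,\chi(u').$$

On the diagonal $u'=u$ this has value $qg_q$ and $u'$-derivative $g_q'$. The remainder $y-\mathcal Dk_p-\mathcal Dk_{p'}$ therefore vanishes there together with its $u'$-derivative. By Taylor's formula it equals

$$(u'-u)^2\,\sigma(u',u),\qquad\|\sigma\|_{C^{2m}}\le c,$$

with $\sigma$ supported in $\Lambda_0^\varepsilon\times\Lambda_0^\varepsilon$.

*(iv) The remainder.* Let $\chi_1$ be a smooth cutoff equal to one on $\Lambda_0^\varepsilon$ and supported in $\Lambda_0^{2\varepsilon}$. Set

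$$k(u_1,\dots,u_p)=(u_1-u_2)(u_1-u_3)\,\sigma(u_1,u_2)\prod_{i=3}^p\chi_1(u_i).$$

The first term of $\mathcal Dk$ is $(u'-u)^2\sigma(u',u)$. In each of the other terms $u_1=u$, and at least one of $u_2,u_3$ also equals $u$, so those terms vanish.

The norm of $k$ involves at most $m$ derivatives in each variable, hence at most $2m$ derivatives of $\sigma$. It is bounded by $c$. ∎

### 2.4 Fixing the temperature

We now prove Theorem 2, and may assume that $S(t_*)$ is finite. Define $\delta_j$ as the supremum of $|R[Y]|$ over the probes allowed in Lemma 5.

*The sum over windows.* Choose one such probe $Y_j$ in each window, with tensors $\Xi_{j,q}$. For real $z_j$ put

$$Y=\sum_jz_jY_j,\qquad\Theta_q=(v\otimes1)\sum_jz_j\,\Xi_{j,q}.$$

The subspaces $H_0^m(I_j)$ are mutually orthogonal, so

$$\mathcal N^2:=\sum_q\|\Theta_q\|^2\le c\,\kappa^{-p}\sum_jz_j^2.\tag{18}$$

Now insert $Y$ and $\Theta$ in (11).

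- We have $W[Y]=0$.
- We have $\Theta(X_{t_*})=0$, because $\langle v_g,X_{t_*}\rangle=0$ for all $g\in H_0^m(0,L)$.
- By Lemma 5, the integrand vanishes for $s\ge t_e$.
- For $s<t_e$ we have $Y(s)=0$ and $\|\nabla\Theta(X_s)\|^2\le2p^2\mathcal N^2$. Also $\Theta(X_0)^2\le2\mathcal N^2$.

Writing $\mathcal B$ for the square bracket in (9), we obtain

$$\Big(\sum_jz_jR[Y_j]\Big)^2\le4p^2\,\mathcal B\,\mathcal N^2 .$$

Use (18) and choose $z_j=R[Y_j]$. This gives $\sum_jR[Y_j]^2\le c\kappa^{-p}\mathcal B$. Taking the supremum in each window proves (9).

Each $\delta_j$ increases with $t_*$. Under the last hypothesis of the theorem we may therefore let $t_*\to\infty$ and then $L\to\infty$.

*The common temperature.* A measurement with $W[\mu]=0$ satisfies (8) for any $\beta_j$, by the definition of $\delta_j$.

For two measurements with $W[\mu_1],W[\mu_2]\ne0$, the probe $\mu_1/W[\mu_1]-\mu_2/W[\mu_2]$ has $W=0$. Hence

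$$\left|\frac{R[\mu_1]}{W[\mu_1]}-\frac{R[\mu_2]}{W[\mu_2]}\right|\le\delta_j\left(\frac{|\mu_1|}{|W[\mu_1]|}+\frac{|\mu_2|}{|W[\mu_2]|}\right).\tag{19}$$

So the closed intervals with centre $R[\mu]/W[\mu]$ and radius $\delta_j|\mu|/|W[\mu]|$ intersect pairwise. Pairwise intersecting compact intervals have a common point. Any such point $\beta_j$ satisfies (8). ∎

### 2.5 The weight of a clock

We prove Proposition 1. The first step is Berman's representation of biconvex covariances [18]. Write $C=C_{aa}$, and take $t_+$ larger than all the $s_k$ and than $h^{-1}(L+\ell_2)$. For $t_e\le s<t\le t_+$,

$$\begin{aligned}C(t,s)={}&C(t_+,t_e)+\int_{t_e}^s\partial_2C(t_+,s')\,ds'-\int_t^{t_+}\partial_1C(t',t_e)\,dt'\\&-\int_{t_e}^s\!ds'\int_t^{t_+}\!dt'\;\partial_1\partial_2C(t',s').\end{aligned}$$

The formula extends to $s=t$ by continuity and monotone convergence. By (7), it expresses $C$ as a positive superposition of the kernels $\mathbf 1_{[s',t']}(s)\,\mathbf 1_{[s',t']}(t)$.

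Keep only the contribution of the strip, and recall that the other autocorrelations are positive semidefinite. This gives

$$\sum_{k,l}z_kz_l\operatorname{tr}C(s_k,s_l)\ge\kappa_0\iint_{\rm strip}Z^2\,du_1du_2,\qquad Z(u_1,u_2)=\sum_{k:\;u_1\le h(s_k)\le u_2}z_k .$$

Let $\alpha\in C_c^\infty(\ell_1,\ell_2)$ have integral one, and put

$$\Omega(u_1,u_2)=\partial_{u_1}\big[g(u_1)\,\alpha(u_2-u_1)\big].$$

This function is supported in the strip, and $\|\Omega\|_{L^2}\le c'\|g\|_{H^1}$ with $c'$ depending only on $\alpha$. Integrating first over $u_1$ shows that $\iint_{u_1\le u\le u_2}\Omega=g(u)$. Therefore

$$\sum_kz_k\,g(h(s_k))=\iint\Omega\,Z\,du_1du_2 ,$$

and the Cauchy–Schwarz inequality gives (6). ∎

### 2.6 The aging limit

We prove Corollary 3. By (7), the scaling function of the distinguished autocorrelation is convex. It is bounded and not constant on $(0,\infty)$, so its second derivative has a positive lower bound on some interval $[\ell_1,\ell_2]$.

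Move the origin of the clock to a sufficiently late time. Proposition 1 then gives a weight independent of $L$, with $m=1$ and thus $r=4$. The same holds after any fixed rescaling or shift of the clock. By (5), $S$ is bounded, so Theorem 2 gives $\delta_j\to0$ for each of these clocks.

Given $f$ and $\tilde f$, rescale the clock so that their supports lie in $(0,1/10)$. For every large $t$, one of $h(t)$ and $h(t)-\frac12$ has fractional part in $[\frac14,\frac34]$. For that clock, and a fixed small margin $\varepsilon$, the two measurements in (10) lie in the same window.

Their sizes are bounded, by the assumed convergence of derivatives. Their values of $W$ tend to $-\int fc'_{ab}$ and $-\int\tilde fc'_{a'b'}$, which are nonzero. Now (19) gives (10). ∎

## 3 Perspectives

The equality of temperatures within a timescale follows from finite entropy production, a weak generic coupling and regularity of the correlations. The proof does not distinguish between systems that approach the equilibrium free energy and those that remain above it. The weight of the clock and the sizes of the measurements can be obtained from the correlations without applying any field.

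The result has definite limits. We have not verified the regularity hypotheses from first principles for a particular glass. The theorem does not give the value of $\beta_{\rm eff}$, nor show that it converges as the system ages. It requires $T>0$ and two distinct degrees in (3). It holds for every $\gamma>0$, but long times are taken before $\gamma\to0$, so it makes no claim about the unperturbed system.

We have also not proved the second prediction of [1], reciprocity. From (8) we obtain only

$$R_{ab}-R_{ba}=\beta_j\,\partial_s\big(C_{ab}-C_{ba}\big)$$

within the stated error. On a scale with $\beta_j$ bounded and away from zero, reciprocity of the responses is thus equivalent to reciprocity of the increments of the correlations.

An argument based on entropy production alone seems unlikely to give more. Consider a particle in equilibrium in the potential $|x|^2/2$, whose mobility matrix is $\Gamma_1$ for one unit of time and $\Gamma_2$ for the next. It produces no entropy and obeys the fluctuation-dissipation theorem. Yet its correlation matrix $Te^{-\Gamma_2}e^{-\Gamma_1}$ is not symmetric unless $\Gamma_1$ and $\Gamma_2$ commute. A proof of reciprocity will have to exclude such a modulation being generated by the aging itself.
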